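\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}

\title[Sharp rates for nonlinear diffusions]{Sharp rates in the central limit theorem for nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate at which nonnegative solutions of $v_t=\Delta v^p$ approach the Barenblatt solution in $L^1(\R^n)$, in the whole range $p>(n-2)_+/n$, under moment assumptions alone. Let $\lambda=2+n(p-1)$. For centred data with finite second moment the distance is $O(t^{-2/\lambda})$ if $p>1$ and $O(1/t)$ if $p<1$, and the constant depends on the datum only through its mass and second moment. These bounds are optimal for $p>n/(n+2)$. For data with only $k<2$ moments we find the sharp exponent. It is $k/\lambda$ for the porous medium equation. For fast diffusion it is anomalous: it is the root of an explicit quadratic equation, until it reaches $1$ at an explicit critical value of $k$. The proofs rest on estimates for the defect in the Aronson--B\'enilan inequality.
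\end{abstract}

\maketitle

{\small\noindent{\bf AMS subject classification.} 35K55, 35K65, 35K67, 35B40.}

\section{Introduction}

This paper concerns the speed at which nonnegative solutions of
\begin{equation}\label{eq}
\frac{\partial v}{\partial t}=\Delta v^p,\qquad (x\in\R^n,\ t>0),
\end{equation}
with initial data
\[
v(x,0)=v_0(x)\ge0,\qquad v_0\in L^1(\R^n),
\]
become self-similar. We treat all $n\ge1$, the porous medium case $p>1$, and the fast diffusion case $(n-2)_+/n<p<1$, in which mass is still conserved. Put
\[
\lambda=2+n(p-1),\quad N=\frac2{|p-1|},\quad \sigma=\operatorname{sign}(p-1),\quad R=R(t)=(pN\lambda t)^{1/\lambda}.
\]
The Barenblatt solution is
\[
\mB(x,t)=R^{-n}B(x/R),\qquad B(y)=(1-\sigma|y|^2)_+^{1/(p-1)}.
\]
After multiplying $v$ by a constant and changing the unit of time, we always assume that $v_0$ has mass $M=\int B$. The central limit theorem for \eqref{eq} says that
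\[
\mD(t):=\|v(t)-\mB(t)\|_{L^1(\R^n)}\longrightarrow0\qquad\text{as }t\to\infty,
\]
and no rate is valid for all data \cite{FK,Va03}. In probability, the theorems of Berry--Esseen and Ibragimov \cite{Ib} say exactly which rate corresponds to which moments. We answer the same question for \eqref{eq}. Denote the energy and the tail of the datum by
\[
E_0=\int|x|^2v_0\,dx,\qquad T(r)=\int_{|x|>r}v_0\,dx,
\]
and call $v_0$ centred if $\int xv_0\,dx=0$.

Centred data of finite energy are the setting of Carrillo and Toscani \cite{CT14}, whose work is our starting point. They used the second moment and the R\'enyi entropy to improve the decay at intermediate times, with the same exponent as before at large times. Our first result gives the true exponent. For all such data and all $t>0$,
\begin{equation}\label{main1}
\mD(t)\le C(n,p)\,\frac{E_0}{t^{2/\lambda}}\quad(p>1),\qquad\qquad
\mD(t)\le C(n,p)\,\frac{E_0^{\lambda/2}}{t}\quad(p<1).
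\end{equation}
These bounds are optimal throughout the range $p>n/(n+2)$ of \cite{CT14}.

Our second result covers data of infinite energy. Let
\[
k(v_0)=\sup\Big\{s\ge0:\ \int|x|^sv_0\,dx<\infty\Big\}
\]
be the number of moments of $v_0$, and centre $v_0$ if $k(v_0)>1$. There are an explicit critical value $k_*$ and an explicit function $\gamma$ such that \emph{every} datum with $k(v_0)<k_*$ satisfies
\begin{equation}\label{main2}
\limsup_{t\to\infty}\frac{\log\mD(t)}{\log t}=-\gamma(k(v_0)),
\end{equation}
while the rates in \eqref{main1} hold if $k(v_0)>k_*$. For $p>1$ we have $k_*=2$ and $\gamma(k)=k/\lambda$, and we give a necessary and sufficient condition for $\mD(t)=O(t^{-k/\lambda})$.

For $p<1$, let $q=N-n>0$ be the number of moments of $B$. Then
\begin{equation}\label{kstar}
k_*=\frac{2q^2}{N(q-2)+2q}<2\quad\text{if }q>2,\qquad\qquad k_*=q\quad\text{if }q\le2.
\end{equation}
Here $q>2$ means $p>n/(n+2)$. We set $\gamma(0)=0$ and $\gamma(k)=1$ for $k\ge k_*$. For $0<k<k_*$, the exponent $\gamma(k)\in(0,1)$ is the positive root of
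\begin{equation}\label{gamma}
\gamma=\Big(1+\frac{q\gamma}{c}\Big)\Big(1-\frac{2\gamma}{c}\Big),\qquad c=c(k)=\frac{Nk}{q-k}.
\end{equation}
One might expect $\mD(t)$ to be comparable to $T(R)$, the mass which starts outside the self-similar scale. This would give $\gamma=k/\lambda$, but the root of \eqref{gamma} is strictly smaller whenever $n\ge2$. For example, let $n=3$ and $p=2/3$, and let $v_0$ be comparable to $|x|^{-4}$ at infinity. Then $k/\lambda=1$, whereas
\[
\mD(t)\asymp t^{-(\sqrt7-1)/2}.
\]
No time-dependent choice of the mass, centre or scale of the Barenblatt profile improves this rate. The precise statements are Theorems \ref{th:pm}, \ref{th:pm2}, \ref{th:fd}, \ref{th:low} and \ref{th:exp}.

Rates for data of finite energy and entropy were obtained by the entropy method in \cite{CT00,DD,Ot}. For $p\ge1-1/n$ this method gives at best $\mD=O(t^{-1/\lambda})$, which is sharp if the datum is not centred. The rate $t^{-1/2}$ was proved for all $(n-2)_+/n<p<1$ in \cite{CV}.

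Faster rates have required stronger localization. For $p>1$ they are known for compactly supported data, by V\'azquez \cite{Va83} if $n=1$ and by Seis \cite{Se} and Kienzler, Koch and V\'azquez \cite{KKV} in general. For $p<1$, the rate $1/t$ was proved for radial solutions in \cite{CV}. Radial symmetry was removed in \cite{KM,MS,BDGV,DKM}; see also \cite{BDNS}. These results concern solutions for which $v/\mB$ is bounded, which by Bonforte and Simonov \cite{BS} amounts to $T(r)=O(r^{-q})$. The improved rates of \cite{DT} are stated for finite energy, but their proof also uses this bound. If $q\le2$, finite energy implies $T(r)=O(r^{-q})$, so in that range only the uniform constant in \eqref{main1} is new.

Less is known for heavy tails. Auricchio and Toscani \cite{AT} recently estimated $v-\mB$ in the weaker norm $\dot H^{-1}$ for all integrable data, when $n\ge3$. Tail-dependent rates were found in \cite{FVWY} in the different setting of finite-time extinction. We are not aware of an earlier appearance of \eqref{gamma}.

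Our method is as follows. The relative entropy is quadratic in $v-\mB$, so a square root is lost in passing from it to $\mD$. The defect in the Aronson--B\'enilan inequality is also nonnegative, but it is of \emph{first} order in $v-\mB$. We estimate this defect, and recover the pressure from it by integration along rays. No regularity of the free boundary is needed.

Section \ref{s:scaled} introduces the scaled variables and the defect. Section \ref{s:pm} treats $p>1$, where the defect is controlled by the second moment and the R\'enyi entropy. Section \ref{s:fd} proves the upper bounds for $p<1$, and Section \ref{s:low} the matching lower bounds.

\section{Scaled pressure and the Aronson--B\'enilan defect}\label{s:scaled}

Write $R=e^{N\tau}$ with $\tau\in\R$, and $v(x,t)=R^{-n}u(y,\tau)$ with $y=x/R$. Put
\[
\jy=(1+|y|^2)^{1/2},\qquad \rho=1-\sigma|y|^2,\qquad P=u^{p-1},\qquad f=\sigma(P-\rho).
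\]
Since $d\tau/dt=pR^{-\lambda}$, equation \eqref{eq} becomes
\begin{equation}\label{FP}
u_\tau=\frac1p\Delta u^p+N\nabla\cdot(yu)=\frac N2\nabla\cdot(u\nabla f),
\end{equation}
and $\mD=\|u-B\|_1$. The scaling $v\mapsto\ell^nv(\ell x,\ell^\lambda t)$ preserves \eqref{eq} and the mass, and acts on $u$ as a translation in $\tau$.

We use three classical facts; see \cite{Vb,HP} for the general theory.
\begin{itemize}
\item[(a)] The flow is continuous in $L^1$, contracts $L^1$ distances and preserves mass. Moreover $u\le C(n,p)$, and $u$ is smooth where it is positive. If $p<1$ it is positive everywhere. If $p>1$ it is uniformly continuous in $y$, locally uniformly in $\tau$.
\item[(b)] If data of mass $M$ converge narrowly to $M\delta_0$, the solutions converge to $\mB$ locally uniformly in $\R^n\times(0,\infty)$. This is the compactness argument of \cite{FK,Va03}, with uniqueness for measure data \cite{Pi,DK}. By scaling, $u(\tau)\to B$ locally uniformly and in $L^1$ as $\tau\to\infty$, uniformly over any tight family of data.
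\item[(c)] The Aronson--B\'enilan inequality $\Delta\big(\frac p{p-1}v^{p-1}\big)\ge-\frac n{\lambda t}$ holds \cite{AB}. In scaled variables it reads
\[
w:=\Delta f\ge0 .
\]
\end{itemize}
We call $w$ the defect. Where $u>0$, equation \eqref{FP} is equivalent to
\begin{equation}\label{feq}
f_\tau+Ny\cdot\nabla f=\Gamma,\qquad \Gamma:=Pw+\frac N2|\nabla f|^2\ge0 .
\end{equation}
Taking the Laplacian, and using $2N+2\sigma n=N\lambda$, we get
\begin{equation}\label{weq}
w_\tau=P\Delta w+\big[(N+2\sigma)\nabla f-(N+4\sigma)y\big]\cdot\nabla w-N\lambda w+N|\nabla^2f|^2+\sigma w^2 .
\end{equation}

On a bounded cylinder where $u$ is bounded away from zero, all its derivatives satisfy interior bounds \cite{LSU}. There \eqref{feq} can be read as a linear homogeneous parabolic equation for $f$ with smooth coefficients. Hence every derivative of $f$ is bounded, on a smaller cylinder, by a multiple of the $L^1$ norm of $f$. Likewise \eqref{weq} is a linear equation for $w$ with a source quadratic in $\nabla^2f$. We refer to the resulting bounds as interior estimates.

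Differentiating \eqref{feq} $j$ times and integrating along the ray $y_s=e^{-N(\tau-s)}y$, we obtain
\begin{equation}\label{ray}
\nabla^jf(y,\tau)=e^{-jN(\tau-s_0)}\nabla^jf(y_{s_0},s_0)+\int_{s_0}^\tau e^{-jN(\tau-s)}\nabla^j\Gamma(y_s,s)\,ds,
\end{equation}
provided $u>0$ on the ray.

The function $s\mapsto f(y_s,s)$ is nondecreasing even if $u$ vanishes somewhere. Indeed, for $p>1$ we have $f\ge|y|^2-1$, with equality where $u=0$, and $|y_s|$ is nondecreasing. So this continuous function has nonnegative right Dini derivatives everywhere. This monotonicity is a case of the Harnack inequality that follows from (c), cf. \cite{AuB}. It reduces the $L^1$ problem to an estimate near the origin.

\begin{lemma}\label{centre}
Let $0<\mu\le2N$ and $K\ge1$. Suppose that $f\ge-Ke^{-\mu\tau}$ for $|y|\le1/2$ and $\tau\ge\tau_0$. Suppose also that $f(\cdot,\tau_0)\ge-K\jy^2$, which is automatic if $p>1$. Then, for $\tau\ge\tau_0$,
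\[
f\ge-Ce^{-\mu\tau}\jy^2\quad\text{on }\R^n,\qquad\qquad\|u-B\|_1\le Ce^{-\mu\tau},
\]
with $C=C(n,p,K,\tau_0)$.
\end{lemma}

\begin{proof}
If $2|y|\le e^{N(\tau-\tau_0)}$, follow the ray back to the time $s$ given by $e^{N(\tau-s)}=\max(1,2|y|)$. This yields $f\ge-Ke^{-\mu\tau}(2\jy)^{\mu/N}$. Otherwise follow it back to $\tau_0$, which yields $f\ge-5Ke^{-2N(\tau-\tau_0)}|y|^2$. This proves the first bound.

Consequently $P\le(1+Ce^{-\mu\tau})\rho$ if $p<1$, and $P\ge\rho-Ce^{-\mu\tau}$ if $p>1$. Since the masses agree, $\|u-B\|_1=2\int(B-u)_+\le Ce^{-\mu\tau}$.
\end{proof}

\section{R\'enyi entropy and sharp decay in the porous medium case}\label{s:pm}

In this section $p>1$, and constants depend only on $n$ and $p$. Let $v_0$ be centred and of finite energy. By scaling we take $E_0=1$. Such data form a tight family.

The R\'enyi entropy of $u$ is $\frac1{1-p}\log\int u^p$. We first express its dissipation through the defect. Let $\Phi_\eps(0)=0$ and $\Phi_\eps'(s)=p(s^{p-1}-\eps^{p-1})_+$. Over a compact time interval the set $\{u\ge\eps\}$ is compact, and $u$ is smooth near it. Since $\nabla u^p=\frac{pN}2u\nabla P$, equation \eqref{FP} gives
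\[
\frac d{d\tau}\int\Phi_\eps(u)=-\int\nabla(u^p-\eps^p)_+\cdot\nabla f=\int(u^p-\eps^p)_+\,w .
\]
Integrate in time and let $\eps\to0$ by monotone convergence. As $\int u^p\to\int B^p$ when $\tau\to\infty$, we find
\begin{equation}\label{A}
A(\tau):=\int(B^p-u^p)\,dy=\int_\tau^\infty\!\!\int_{\{u>0\}}u^pw\,dy\,ds\ge0 .
\end{equation}

Next put $S(\tau)=\int|y|^2(u-B)\,dy$. The law $\frac d{dt}\int|x|^2v=2n\int v^p$, applied to $v$ and to $\mB$ as in \cite{To,CT14}, becomes
\begin{equation}\label{S}
e^{2N\tau}S(\tau)+\frac{2n}p\int_{-\infty}^\tau e^{2Ns}A(s)\,ds=1 .
\end{equation}
The relative entropy
\[
\mF=\int\big[u^p-B^p-pB^{p-1}(u-B)\big]\,dy+p\int(|y|^2-1)_+\,u\,dy
\]
has nonnegative integrands, and equals $pS-A$ by conservation of mass. Hence $S\ge0$, and both terms on the left of \eqref{S} lie in $[0,1]$. Inserting \eqref{A} in the second term and using Fubini's theorem, we obtain the following.

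\begin{lemma}\label{key}
If $E_0=1$, then $\mF(\tau)\le pe^{-2N\tau}$ and
\[
\int_{\R}e^{2N\tau}\int_{\{u>0\}}u^pw\,dy\,d\tau\le\frac{pN}n .
\]
\end{lemma}

The first bound is the classical one, and makes $f$ of order $e^{-N\tau}$. The second says that $\Delta f$ is of order $e^{-2N\tau}$. We now transfer this gain to $f$.

Write $K_r=\{|y|\le r\}$. By (b), $u\ge B/2$ on $K_{7/8}$ for $\tau\ge\tau_0$. Here $\tau_0\ge1$ depends only on $n$ and $p$, and will be increased finitely many times. Then $\int_{K_{7/8}}f^2\le C\mF$, so interior estimates give
\begin{equation}\label{half}
\|f(\tau)\|_{C^2(K_{13/16})}\le Ce^{-N\tau}.
\end{equation}
Let $a(\tau)=\int_{\tau-1}^\tau\int_{\{u>0\}}u^pw\,dy\,ds$. By Lemma \ref{key}, $e^{2N\tau}a(\tau)$ is bounded and integrable, with bounds depending only on $n$ and $p$. Because $w\ge0$, the quantity $a$ controls the local $L^1$ norm of $w$. Interior estimates for \eqref{feq} and \eqref{weq} therefore give, for fixed $r'<r<7/8$,
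\begin{equation}\label{Gam}
\|\Gamma(\tau)\|_{C^2(K_{r'})}\le Ca(\tau)+C\sup_{K_r\times[\tau-1,\tau]}f^2 .
\end{equation}
With \eqref{half}, this shows that $\|\Gamma(\tau)\|_{C^2(K_{3/4})}\le Ce^{-2N\tau}$.

We apply \eqref{ray} three times. For $j=0$ and $y=0$, since $f(0,\tau)\to0$, it gives
\[
f(0,\tau)=-\int_\tau^\infty\Gamma(0,s)\,ds=O(e^{-2N\tau}).
\]
For $j=1$ and $y=0$, it gives a vector $b$ such that
\[
\nabla f(0,\tau)=2e^{-N\tau}b+O(e^{-2N\tau}).
\]
For $j=2$, it gives $|\nabla^2f|\le C\tau e^{-2N\tau}$ on $K_{3/4}$. Thus
\begin{equation}\label{first}
|f-2e^{-N\tau}b\cdot y|\le C\tau e^{-2N\tau}\qquad\text{on }K_{3/4}.
\end{equation}

We claim that $b=0$. The translated solution $v(x+b,t)$ has scaled density $\tilde u(y,\tau)=u(y+e^{-N\tau}b,\tau)$, and the corresponding function $f$ is
\[
\tilde f(y,\tau)=f(y+e^{-N\tau}b,\tau)-2e^{-N\tau}b\cdot y-e^{-2N\tau}|b|^2 .
\]
By \eqref{first}, $\tilde f=O(e^{-3N\tau/2})$ on $K_{1/2}$. Lemma \ref{centre} gives $\|\tilde u-B\|_1=O(e^{-3N\tau/2})$. Also $\int_{|y|>3}|y|\tilde u\le C\mF$ for large $\tau$. Hence $\int y\tilde u=o(e^{-N\tau})$. But the centre of mass is conserved, so $\int y\tilde u=-Me^{-N\tau}b$. This proves the claim.

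It remains to remove the factor $\tau$. Inserting \eqref{first} in \eqref{Gam}, we get
\[
\|\Gamma(\tau)\|_{C^2(K_{1/2})}\le Ca(\tau)+C\tau^2e^{-4N\tau}.
\]
The right-hand side is integrable against $e^{2N\tau}$. So \eqref{ray} with $j=2$ now gives $|\nabla^2f|\le Ce^{-2N\tau}$ on $K_{1/2}$, and hence $|f|\le Ce^{-2N\tau}$ there. We apply Lemma \ref{centre} with $\mu=2N$. For $\tau\le\tau_0$ the two bounds below are trivial if $C$ is large. Undoing the scaling, we have proved the following theorem.

\begin{theorem}\label{th:pm}
Let $p>1$. There is $C=C(n,p)$ such that, for every centred datum of finite energy and all $t>0$, $x\in\R^n$,
\[
\mD(t)\le C\,\frac{E_0}{R^2},\qquad\qquad v(x,t)^{p-1}\ge R^{-\lambda}\big(R^2-CE_0-|x|^2\big).
\]
\end{theorem}

Since the first bound is linear in $E_0$, it extends to arbitrary data by truncation. Put
\[
\Psi(R)=\int\min\Big(1,\frac{|x|^2}{R^2}\Big)v_0\,dx=\frac2{R^2}\int_0^RrT(r)\,dr,\qquad X(R)=\int_{|x|<R}xv_0\,dx .
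\]
Suppose that $\Psi(R)\le M/2$, and let $\theta=M/(M-T(R))\in[1,2]$. The datum $\theta v_0\mathbf 1_{\{|x|<R\}}$ has mass $M$ and lies at $L^1$ distance $2T(R)\le2\Psi(R)$ from $v_0$. Its centre is $x_0=\theta X(R)/M$, and its energy about $x_0$ is at most $2R^2\Psi(R)$. By contraction and Theorem \ref{th:pm},
\[
\big|\mD(t)-\|B(\cdot-x_0/R)-B\|_1\big|\le C\Psi(R).
\]
Since $|x_0|\le R$, the norm on the left is comparable to $|X(R)|/R$. So $\mD+\Psi$ is comparable to $|X|/R+\Psi$. This is also true, trivially, if $\Psi(R)>M/2$.

For a bound from below, fix a radial $C^2$ function $\phi$ with values in $[0,1]$ which vanishes exactly for $|x|\le1$, equals $(|x|-1)_+^3$ near the unit sphere, and equals $1$ for $|x|\ge2$. Then $\Delta\phi\ge-C\phi$. With $R=R(t)$ fixed,
\[
\frac d{ds}\int v(s)\phi(x/R)\,dx\ge-\frac C{R^2}\|v(s)\|_\infty^{p-1}\int v(s)\phi(x/R)\,dx .
\]
By (a), $\int_0^t\|v(s)\|_\infty^{p-1}ds\le CR^2$. Hence $T(2R)\le C\int_{|x|>R}v(t)\le C\mD(t)$. We have obtained an analogue of Ibragimov's theorem.

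\begin{theorem}\label{th:pm2}
Let $p>1$. For every datum and every $t>0$, with constants depending only on $n$ and $p$,
\[
\mD(t)+\Psi(R)\asymp\frac{|X(R)|}R+\Psi(R),\qquad\qquad T(2R)\le C\mD(t).
\]
In particular, for $0<k<2$, we have $\mD(t)=O(t^{-k/\lambda})$ if and only if $T(r)=O(r^{-k})$ and $X(r)=O(r^{1-k})$ as $r\to\infty$.
\end{theorem}

Given the condition on $T$, the condition on $X$ is automatic for $k<1$, and means that $v_0$ is centred for $k>1$. A centred datum which carries half of its energy in $2R<|x|<3R$ shows that the $L^1$ bound of Theorem \ref{th:pm} is optimal.

\section{Sharp decay for fast diffusions}\label{s:fd}

Now let $p<1$, so that $\rho=\jy^2$, $P=\rho-f$, $N\lambda=2q$ and $e^{2q\tau}=2pqt$. In this section constants depend only on $n$, $p$ and $k$. We assume
\begin{equation}\label{tail}
T(r)\le r^{-k}\quad\text{for }r\ge1,\qquad\quad v_0\text{ is centred if }k>1 .
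\end{equation}

We need three more known estimates. By \cite{BC}, $t^{-N/2}v(x,t)$ is nonincreasing in $t$. By Herrero and Pierre \cite{HP},
\begin{equation}\label{HP1}
v(x_0,t)\le Ct^{-n/\lambda}\Big(\int_{|x-x_0|<r}v_0\,dx\Big)^{2/\lambda}+C\Big(\frac t{r^2}\Big)^{N/2},
\end{equation}
and, for all $s,t\ge0$,
\begin{equation}\label{HP2}
\int v(t)\phi(x/r)\,dx\le C\int v(s)\phi(x/r)\,dx+C_\phi|t-s|^{N/2}r^{-q}.
\end{equation}
Here $\phi\ge0$ is any $C^2$ function with compactly supported gradient and $|\Delta\phi|\le C\phi^p$. From \eqref{tail} and \eqref{HP2} we get
\begin{equation}\label{out}
\int_{|y|>r}(u+B)\,dy\le C(e^{N\tau}r)^{-k}+Cr^{-q}.
\end{equation}
If $k>1$ and $q>1$, the centre of mass is conserved. Indeed, test \eqref{eq} with $x$ times a cutoff at radius $r$. By H\"older's inequality and \eqref{out}, the error is $O(r^{(n+1)(1-p)-2})$, and the exponent is negative when $q>1$.

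For $k<q$, the two terms in \eqref{out} balance at $r=e^{c\tau}$, with $c=c(k)$ as in \eqref{gamma}. We first show that the solution is close to $B$ in relative error inside this front. We set $c(q)=\infty$.

\begin{lemma}\label{zone}
Let $0<k\le q$, and suppose that $T(r)\le r^{-k}$ for $r\ge1$. For every $\eps>0$ there are $\tau_\eps,\theta_\eps>0$, independent of the datum, such that for $\tau\ge\tau_\eps$
\[
u\ge(1-\eps)B\quad\text{on }\R^n,\qquad\qquad u\le(1+\eps)B\quad\text{for }|y|\le\theta_\eps e^{c\tau}.
\]
\end{lemma}

\begin{proof}
On bounded sets both bounds follow from (b). The function $U=(2pqt/|x|^2)^{N/2}$ solves \eqref{eq} for $x\ne0$, and $v/U=|y|^Nu$ is nonincreasing in $t$ at fixed $x$. So for $|y|\ge K$ there is $\tau'\ge\tau$ with
\[
|y|^Nu(y,\tau)\ge K^Nu(Ky/|y|,\tau').
\]
Taking $K$ large and then $\tau$ large, we get the lower bound from (b).

Call a sequence of solutions $v_j$ with the stated tail bound, together with points $(x_j,t_j)$, admissible if the scaled coordinates satisfy $\tau_j\to\infty$, $|y_j|\to\infty$ and $|y_j|e^{-c\tau_j}\to0$. Let $\Theta$ be the supremum of $\limsup_j(v_j/U)(x_j,t_j)$ over all admissible sequences. It suffices to prove $\Theta\le1$. By a diagonal argument, there is an admissible sequence along which the quotient tends to $\Theta$. With $r_j=|x_j|$, put
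\begin{equation}\label{blow}
V_j(x,t)=(r_j^2/t_j)^{N/2}\,v_j(r_jx,t_jt).
\end{equation}
This scaling preserves \eqref{eq} and $U$. For fixed $a>0$,
\begin{equation}\label{blowmass}
\int_{|x|>a}V_j(x,0)\,dx=r_j^qt_j^{-N/2}T_j(ar_j)\le Ca^{-k}|y_j|^{q-k}e^{-Nk\tau_j}\to0 .
\end{equation}
By \eqref{HP1} and the lower bound, the $V_j$ are locally bounded above and away from zero in $\{x\ne0,\ t>0\}$. Thus $\Theta<\infty$, and a subsequence converges smoothly there to a solution $V$.

For fixed $(x,t)$ the points $(r_jx,t_jt)$ are again admissible. So $V\le\Theta U$, with equality at a point $(x_0,1)$ with $|x_0|=1$. At that point
\[
\Theta U_t=V_t=\Delta V^p\le\Theta^p\Delta U^p=\Theta^pU_t .
\]
Since $U_t>0$ and $p<1$, we conclude that $\Theta\le1$.
\end{proof}

Inside the front we write \eqref{weq} as
\begin{equation}\label{Lw}
\mL w=-f\Delta w+(N-2)\nabla f\cdot\nabla w+N|\nabla^2f|^2-w^2,
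\end{equation}
where
\[
\mL=\partial_\tau-\rho\Delta+(N-4)y\cdot\nabla+2q .
\]
A direct computation gives
\begin{equation}\label{power}
\mL\jy^\beta=\Big(g(\beta)-\frac{\beta(N-2-\beta)}{\rho}\Big)\jy^\beta,\qquad g(\beta)=(\beta+2)(q-\beta).
\end{equation}
The same parabola locates the essential spectrum in the weighted spaces of \cite{DKM}. A defect of order one at the front should produce a defect $(\jy e^{-c\tau})^\eta$ behind it, where $\eta\in(0,q)$ is the unique positive solution of
\begin{equation}\label{eta}
g(\eta)=c\eta .
\end{equation}
The substitution $c\eta=2q\gamma$ turns \eqref{eta} into \eqref{gamma}. For $0<k<q$ the conditions $k<k_*$, $\eta>(q-2)_+$ and $c\eta<2q$ are equivalent. Comparing $g(q-k)$ with $c(q-k)=Nk$, we also see that $c\eta/2q<k/\lambda$ exactly when $n+k>2$.

We now justify this picture, in three cases.
\begin{itemize}
\item[(I)] $k<k_*$, and $(n,k)\ne(1,1)$.
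\item[(II)] $q>2$ and $k>k_*$. We lower $k$ to a value so close to $k_*$ that $k<q$, $2q<c\eta<2N$ and $g'(\eta)<0$.
\item[(III)] $q\le2$ and $k\ge q$. We lower $k$ to $q$.
\end{itemize}
Let $\mu=c\eta$ in case (I), and $\mu=2q$ otherwise. Given $Y_0\ge2$ and $\tau_0$, put
\[
Y=Y_0e^{c(\tau-\tau_0)},\qquad\zeta=\frac\jy Y,\qquad\kappa_0=Y_0^{-\eta},\qquad\kappa=\kappa_0e^{-\mu(\tau-\tau_0)},
\]
\[
W=\zeta^\eta+\kappa,\qquad\Omega=\{(y,\tau):\ \tau\ge\tau_0,\ \zeta\le1\}.
\]
In case (III) we read $Y=\infty$ and $\kappa_0=1$, and omit all terms containing $\zeta$ or a negative power of $Y$ or $Y_0$. In $\Omega$ we have $Y^{-\eta}\le\kappa$ and $W\le2$. Our aim is to choose $Y_0$ and $\tau_0$ so that
\begin{equation}\label{aim}
|\nabla^jf|\le C_jW\jy^{2-j}\qquad\text{in }\Omega,\quad j\ge0 .
\end{equation}
Until that choice is made, constants do not depend on $Y_0$, $\tau_0$, or the parameters $\eps$, $\tau_1$ below.

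\smallskip\noindent\emph{A barrier.}
In cases (I) and (II) we have $g'(\eta)<0$, so we can fix $\eta'\in(\eta-2,\eta)$ with $g(\eta')>c\eta$. Let
\[
\psi'+2q\psi=Y^{-\eta}+\kappa^2,\qquad\psi(\tau_0)=\kappa_0 .
\]
Then $\psi\asymp\kappa$. In case (I) this is because $\mu<2q$. In the other cases it is because the source decays exponentially faster than $e^{-2q\tau}$. Put
\[
Z=\zeta^\eta-\tfrac12\zeta^{2\eta}+Y^{-\eta}\jy^{\eta'}+K\psi .
\]
By \eqref{power} and \eqref{eta}, in $\Omega$,
\begin{align*}
\mL Z\ge{}&\tfrac12\big(2c\eta-g(2\eta)\big)\zeta^{2\eta}+K\kappa^2\\
&+Y^{-\eta}\Big[\big(g(\eta')-c\eta\big)\jy^{\eta'}-C\jy^{\eta-2}+K\Big].
\end{align*}
The first coefficient is positive, and the bracket is nonnegative for a large fixed $K$. Hence
\begin{equation}\label{barrier}
Z\asymp W,\qquad\mL Z\ge W^2/C\qquad\text{in }\Omega .
\end{equation}

\smallskip\noindent\emph{The defect and the Hessian.}
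To a point $(y,\tau)\in\Omega$ attach the cylinder $\{|y'-y|\le\jy/2\}\times[\tau-1,\tau]$. On it, $\jy$ and $W$ vary by bounded factors. After dividing lengths by $\jy$, and $f$ and $P$ by $\jy^2$, the interior estimates are uniform on all such cylinders on which $|f|\le\rho/2$.

Let $0<\eps<1/2$. By Lemma \ref{zone} we can choose $\tau_0=\tau_0(Y_0,\eps)$ so large that $Y\le e^{c\tau}$, and that $|f|\le\eps\kappa_0\rho$ on all these cylinders. For $\tau_1\ge\tau_0$ let
\[
m=m(\tau_1)=\sup_{\Omega\cap\{\tau\le\tau_1\}}\frac{|f|}{\rho W},\qquad\vartheta=\eps+m^2 .
\]
We work in $\Omega\cap\{\tau\le\tau_1\}$. If the cylinder of a point is not contained in $\Omega$, then $W\ge\kappa_0/C$ at that point, so
\begin{equation}\label{collar}
|\nabla^jf|\le C_j\eps W\jy^{2-j}.
\end{equation}
This applies in particular on the parabolic boundary of $\Omega$. At all other points, \eqref{collar} holds with $m$ in place of $\eps$. Therefore \eqref{Lw} gives
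\[
|\nabla^j\mL w|\le C_j\vartheta W^2\jy^{-j}.
\]
By \eqref{barrier} and the maximum principle, $0\le w\le C\vartheta W$. In case (III) the maximum principle applies because $w$ is bounded and $e^{C\tau}\rho$ is a supersolution. Interior estimates, or \eqref{collar} near the boundary, give $|\nabla^jw|\le C\vartheta W\jy^{-j}$ for $j\le2$. Hence
\[
|\nabla^j\Gamma|\le C\vartheta W\jy^{2-j},\qquad j\le2 .
\]
Along a ray we have $W(y_s,s)\le e^{\bar\mu(\tau-s)}W(y,\tau)$, with $\bar\mu=c\eta$ in cases (I) and (II) and $\bar\mu=2q$ in case (III). In all cases $\bar\mu<2N$. We use \eqref{ray} with $j=2$, starting from the last time the ray meets the parabolic boundary of $\Omega$. This gives $|\nabla^2f|\le C\vartheta W$, and so
\begin{equation}\label{taylor}
|f(y,\tau)-f(0,\tau)-\nabla f(0,\tau)\cdot y|\le C\vartheta\rho W .
\end{equation}

\smallskip\noindent\emph{The affine part.}
Since $u=B(1-f/\rho)^{-N/2}$, estimate \eqref{taylor} yields
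\begin{equation}\label{lin}
u-B=\frac N2\,\frac B\rho\,\big(f(0,\tau)+\nabla f(0,\tau)\cdot y\big)+O(\vartheta BW)\qquad\text{for }\zeta\le1 .
\end{equation}
Integrate over the ball $\{\zeta\le1\}$. The odd term drops out, and $\int BW\le C\kappa$ because $\eta<q$. By conservation of mass and \eqref{out}, the integral of the left-hand side is $O(Y^{-q})$. Hence
\[
|f(0,\tau)|\le C(\vartheta+Y_0^{\eta-q})\kappa .
\]

If $\mu<N$, then \eqref{ray} with $j=1$, $y=0$ and $s_0=\tau_0$ gives $|\nabla f(0,\tau)|\le C\vartheta\kappa$.

Suppose that $\mu\ge N$. In cases (I) and (II),
\[
g(\eta)\ge N\ge q+1=g(q-1)=g(-1).
\]
Equality throughout would force $n=1$, $\eta=q-1$ and $k=1$. This is excluded in case (I), and impossible in case (II), where $g(\eta)>\mu$. By concavity $\eta<q-1$. Thus $q>1$ and $c>N/(q-1)$, that is, $k>1$. In case (III), $2q\ge N>2$, so again $k=q>1$. In all cases the centre of mass stays at the origin, and $\int|y|BW\le C\kappa$. Summing \eqref{out} over dyadic annuli gives $\int_{\zeta>1}|y|(u+B)\le CY^{1-q}$. Multiplying \eqref{lin} by $y$ and integrating, we obtain
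\[
|\nabla f(0,\tau)|\le C(\vartheta+Y_0^{\eta+1-q})\kappa .
\]

\smallskip\noindent\emph{Conclusion.}
Together with \eqref{taylor}, these bounds show that, for some $\delta>0$ and $C_0\ge1$,
\[
m\le C_0\big(\eps+Y_0^{-\delta}+m^2\big).
\]
Fix $Y_0$ and $\eps$ with $\eps+Y_0^{-\delta}<1/(4C_0^2)$, and then fix $\tau_0$. The inequality excludes the value $m=1/(2C_0)$. The function $m(\tau_1)$ is continuous (in case (III), because $f_\tau/\rho$ is bounded), and $m(\tau_0)\le\eps$. So $m<1/(2C_0)$ for all $\tau_1$, which proves \eqref{aim}.

In particular $|f|\le Ce^{-\mu\tau}$ for $|y|\le1/2$ and $\tau\ge\tau_0$. The lower bound in Lemma \ref{zone} supplies the other hypothesis of Lemma \ref{centre}. Hence $\mD\le Ce^{-\mu\tau}$ for $\tau\ge\tau_0$, and trivially also for $\tau\le\tau_0$. Since $\mu=2q\gamma(k)$, scaling gives the following theorem.

\begin{theorem}\label{th:fd}
Let $(n-2)_+/n<p<1$ and $k>0$. Assume that $(n,k)\ne(1,1)$, and that $k\ne k_*$ if $q>2$. There is $C=C(n,p,k)$ with the following property. If $T(r)\le(\ell/r)^k$ for $r\ge\ell$, and $v_0$ is centred in case $k>1$, then
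\[
\mD(t)\le C\Big(\frac{\ell^\lambda}t\Big)^{\gamma(k)}\qquad\text{for all }t>0 .
\]
In particular, taking $k=2$ and $\ell=E_0^{1/2}$, every centred datum of finite energy satisfies $\mD(t)\le CE_0^{\lambda/2}/t$.
\end{theorem}

The solutions $\mB(t+t_0)$ satisfy $\mD(t)\asymp t_0/t$ for $t\ge t_0$. If $q>2$ they have finite energy, with $E_0^{\lambda/2}$ proportional to $t_0$. So the last bound is optimal for $p>n/(n+2)$.

\section{Optimality of the anomalous exponent}\label{s:low}

We keep $p<1$. Constants may now depend on the datum. We first treat power tails, for which we obtain a lower bound at all large times, and then arbitrary data.

Consider case (I), with \eqref{tail}, and suppose in addition that $T(r)\ge r^{-k}/C$ for large $r$. If $n=1$, we assume this lower bound for the mass on one fixed half-line, and work on that half-line. By \eqref{aim}, $|\nabla^jf|\le C_j\zeta^\eta\jy^{2-j}$ in $\Omega$. By \eqref{Lw} and $w^2\le n|\nabla^2f|^2$,
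\begin{equation}\label{super}
\mM w\ge q|\nabla^2f|^2\ge0,\qquad\mM:=\mL+f\Delta-(N-2)\nabla f\cdot\nabla .
\end{equation}

We claim that, for each fixed $\zeta_0\in(0,1)$, the defect is bounded away from zero on $\{\zeta=\zeta_0\}$ for large $\tau$. Suppose instead that $w(y_j,\tau_j)\to0$ at such points, with $\tau_j\to\infty$. Define $V_j$ by \eqref{blow}. Now $|y_j|\asymp e^{c\tau_j}$, so the mass computed in \eqref{blowmass} is comparable to $a^{-k}$ for each fixed $a$ and large $j$. In particular, the mass of $V_j(0)$ in some fixed annulus is bounded below. As in Lemma \ref{zone}, a subsequence converges smoothly in $\{x\ne0,\ t>0\}$ to a solution $V\ge U$.

For any positive solution,
\[
\nabla_y^2f=\nabla_x^2F,\qquad F=|x|^2-2pqt\,v^{p-1},
\]
and this Hessian is invariant under \eqref{blow}. So the defect of $V$ is nonnegative and vanishes at a point $(x_0,1)$. By \eqref{super} for $V$ and the strong maximum principle, it vanishes for all $t\le1$. Then \eqref{super} shows that the function $F$ associated with $V$ is affine in $x$ for $t\le1$. But $V\ge U$ means $0\le F\le|x|^2$. Hence $F=0$ and $V=U$ for $t\le1$. The mass of $U(t)$ in a fixed annulus tends to zero with $t$. This contradicts \eqref{HP2} and the lower bound on the initial mass of $V_j$, and proves the claim.

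For $K\ge1$ put
\[
Z_-=\zeta^\eta+\zeta^{3\eta/2}-KY^{-\eta}\jy^{\eta'}.
\]
By \eqref{power}, with $c_0=\frac32c\eta-g(\frac32\eta)>0$,
\begin{align*}
\mM Z_-\le{}&-c_0\zeta^{3\eta/2}+C\zeta^{2\eta}+CY^{-\eta}\jy^{\eta-2}\\
&-KY^{-\eta}\jy^{\eta'}\big(g(\eta')-c\eta-C\rho^{-1}-C\zeta^\eta\big).
\end{align*}
This is nonpositive for $\zeta\le\zeta_0$ and $|y|\ge r_0$, with $\zeta_0$ small and $r_0$ large, independently of $K$. Fix a large $\tau_1$. Choose $K$ so that, in this region, $Z_-\le0$ both for $|y|=r_0$ and for $\tau=\tau_1$. The claim and the maximum principle give $w\ge Z_-/C$ in the region for $\tau\ge\tau_1$. Hence, for some $r_1$,
\[
w\ge e^{-\mu\tau}\jy^\eta/C\qquad\text{for }|y|\ge r_1,\ \zeta\le\zeta_0,\ \tau\ge\tau_1 .
\]
Since $w(0,\tau)\le Ce^{-\mu\tau}$, there is a fixed point $y_1$ such that $w(y_1,\tau)-w(0,\tau)\ge e^{-\mu\tau}$ for all large $\tau$.

Let $\tilde B=(\rho-Q)^{-N/2}$, where $Q<\rho$ is a polynomial of degree at most two, and suppose that $\|u(\tau)-\tilde B\|_1\le e^{-\mu\tau}$. Fix an open ball containing $0$ and $y_1$. By Theorem \ref{th:fd}, $\|B-\tilde B\|_1\le Ce^{-\mu\tau}$. So the integral of $\min(1,|Q|)$ over the ball is $O(e^{-\mu\tau})$, and therefore so are the coefficients of $Q$. The function $h=e^{\mu\tau}(f-Q)$ is then bounded in $C^3$ on the ball, and $\Delta h(y_1)-\Delta h(0)\ge1$. By compactness its $L^1$ norm on the ball is bounded below. Thus $\|u(\tau)-\tilde B\|_1\ge e^{-\mu\tau}/C$, and we have proved the following.

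\begin{theorem}\label{th:low}
Let $(n-2)_+/n<p<1$, $0<k<k_*$ and $(n,k)\ne(1,1)$. Suppose that $T(r)\asymp r^{-k}$ for large $r$, the lower bound holding on a fixed half-line if $n=1$. Let $v_0$ be centred if $k>1$. Then, for all large $t$,
\[
\mD(t)\asymp\inf_{\tilde\mB}\|v(t)-\tilde\mB\|_1\asymp t^{-\gamma(k)},
\]
where the infimum is over Barenblatt profiles of arbitrary mass, centre and scale.
\end{theorem}

We turn to an arbitrary datum with $k=k(v_0)<k_*$. Its tail may be large only along a sparse sequence of radii, so we follow the mass of a single annulus. Put $\Lambda=2q\gamma(k)$. Suppose, for a contradiction, that
\begin{equation}\label{contra}
\|u-B\|_1=O(e^{-\mu\tau})\qquad\text{for some }\mu\in(\Lambda,2q).
\end{equation}
By \eqref{HP2}, $T(2r)\le C\mD(t)+C(R/r)^q$. The choice $r=R^2$ shows that $k>0$. So $c$ and $\eta$ are defined, and $\Lambda=c\eta=g(\eta)$.

By interior estimates, $f=O(e^{-\mu\tau})$ on bounded sets. By Lemmas \ref{centre} and \ref{zone}, for some $K$ and all large $\tau$,
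\[
u\ge\underline u:=(1+Ke^{-\mu\tau})^{-N/2}B .
\]
Substitution in \eqref{feq} shows that $\underline u$ is a subsolution of \eqref{FP} wherever $\mu\rho\le(1+Ke^{-\mu\tau})(2q\rho-2N)$, hence outside a fixed ball. The difference $z=u-\underline u\ge0$ is $O(e^{-\mu\tau})$ on bounded sets.

Write $\xi=\log|y|$, and define $\alpha$ by $u^p-\underline u^p=p\alpha|y|^2z$, with $u^{p-1}\le\alpha|y|^2\le\underline u^{p-1}$. For $C^2$ functions $\varphi(\xi,\tau)\ge0$ with compact support in $y$ outside that ball,
\begin{equation}\label{dual}
\frac d{d\tau}\int z\varphi\,dy\ge\int z\Big[\varphi_\tau-N\varphi_\xi+\alpha\big(\varphi_{\xi\xi}+(n-2)\varphi_\xi\big)\Big]dy .
\end{equation}
There $0<\alpha\le C$. Fix a small $\eps>0$. By Lemma \ref{zone} with exponent $k-\eps/2$, there is $\xi_\eps$ such that, for large $\tau$,
\begin{equation}\label{alpha}
|\alpha-1|\le\eps\qquad\text{if }\ \xi_\eps\le\xi\le\frac{N(k-\eps)}{q-k+\eps}\,\tau+\frac1\eps .
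\end{equation}
Let $\omega(s)=(1-s^2)_+^{N+1}$. For every $K'$ there is $C$ with $\omega''-K'|\omega'|\ge-C\omega$. Below, $C$ does not depend on $\eps$.

By the definition of $k(v_0)$, there are arbitrarily large $r$ such that
\[
\int v_0\,\omega\big(\log(|x|/r)\big)\,dx\ge r^{-k-\eps}.
\]
Define $\tau_1<\tau_2$ by
\[
Nq\tau_1=(q-k-2\eps)\log r,\qquad Nq\tau_2=(q-k+\eps)\log r .
\]
First take $\varphi=\omega(\xi+N\tau-\log r)$, which is $\omega(\log(|x|/r))$ in scaled variables. At time $\tau_1$, both $\int\underline u\varphi$ and the last term of \eqref{HP2} are $O((R/r)^q)=O(r^{-k-2\eps})$. Hence $\int z\varphi\ge r^{-k-\eps}/C$ at time $\tau_1$, for large $r$. Since $\varphi_\tau=N\varphi_\xi$, the bracket in \eqref{dual} is at least $-C\varphi$. Therefore, for large $r$,
\begin{equation}\label{stage}
\int z\,\omega(\xi-\xi_2)\,dy\ge r^{-k-C\eps}\quad\text{at time }\tau_2,\qquad\text{where }\ \xi_2=\frac{k-\eps}q\log r .
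\end{equation}

The annulus now lies in the region \eqref{alpha}. Put $d=q-\eta$ and $b=2\eta+2-q>0$, and for $\tau\ge\tau_2$ take
\[
\varphi=e^{d\xi}\,\omega\big(\eps(\xi-\xi_2+b(\tau-\tau_2))\big).
\]
Its support moves inwards and stays in the region \eqref{alpha} until the time $\tau_3$ at which it is $[\xi_\eps,\xi_\eps+2/\eps]$. We have $d(q+2-d)=\Lambda$ and $b+2d=q+2$. So the bracket in \eqref{dual} equals
\[
e^{d\xi}\Big[-\Lambda\omega+\alpha\eps^2\omega''+(\alpha-1)\big(d(d+n-2)\omega+(2d+n-2)\eps\omega'\big)\Big],
\]
which is at least $-(\Lambda+C\eps)\varphi$.

At time $\tau_2$ we have $\varphi\ge e^{d(\xi_2-1)}\omega(\xi-\xi_2)$. Since $\xi_2\le c\tau_2$,
\[
d\xi_2-k\log r=-\eps\log r-\eta\xi_2\ge-\eps\log r-\Lambda\tau_2 .
\]
Using \eqref{stage} and $\log r\le C\tau_3$, we find at time $\tau_3$
\[
C^{-1}e^{-(\Lambda+C\eps)\tau_3}\le\int z\varphi\,dy\le C_\eps e^{-\mu\tau_3}.
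\]
Letting $r\to\infty$ and then $\eps\to0$, we get $\mu\le\Lambda$. This contradicts \eqref{contra}.

Thus $\mD(t)$ is not $O(t^{-\gamma})$ for any $\gamma>\gamma(k(v_0))$. In the other direction, we apply Theorem \ref{th:fd} with exponents $k'\uparrow k(v_0)$ and use the continuity of $\gamma$. For $p>1$, both directions follow from Theorem \ref{th:pm2}. We arrive at the result announced in \eqref{main2}.

\begin{theorem}\label{th:exp}
Let $p>(n-2)_+/n$, $p\ne1$. Let $v_0\ge0$ be any integrable datum of mass $M$, centred if $k(v_0)>1$. If $k(v_0)<k_*$, then
\[
\limsup_{t\to\infty}\frac{\log\mD(t)}{\log t}=-\gamma(k(v_0)).
\]
If $k(v_0)>k_*$, then $\mD(t)=O(t^{-\min(1,2/\lambda)})$. If $k(v_0)=k_*$, this bound holds with an arbitrarily small loss in the exponent.
\end{theorem}

\section{Final remarks}

Theorem \ref{th:pm} cannot be obtained by improving the decay of the entropy and then applying a Csisz\'ar--Kullback inequality. The argument preceding Theorem \ref{th:pm2} gives $\mF\ge T(4R)/C$. So a small distant mass can make $\mF$ as large as $E_0/R^2$, the same size as $\mD$. The quantities used in \cite{CT14}, the second moment and the R\'enyi entropy, nevertheless determine the sharp rate once their dissipation is written as in \eqref{A}. The pointwise bound in Theorem \ref{th:pm} also shows that $v(t)>0$ for $|x|^2<R^2-CE_0$. This extends the inner estimate of the free boundary in \cite{KKV} to all centred data of finite energy.

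Some points are left open. The constants are not explicit, since (b) and Lemma \ref{zone} rely on compactness. At the two borderline values excluded from Theorem \ref{th:fd} we obtain the rate only up to an arbitrarily small power of $t$, and we expect logarithmic factors there. Finally, for $p\le n/(n+2)$ the rate $1/t$ is optimal under the condition $T(r)=O(r^{-q})$, but we do not claim that it is optimal among data of finite energy.

\end{document}
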